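# Typical dynamics of rational maps of projective space with arbitrary degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a dominant nonlinear rational self-map of $\mathbb P^k$, with degrees $d_0,\dots,d_k$. For an open set of automorphisms $T$ of density one, $T\circ f$ has $k+1$ hyperbolic basic sets, with entropies $\log d_0,\dots,\log d_k$. Its ergodic measures of maximal entropy correspond to the maximal degrees. If the topological degree is maximal, ties allowed, then $T\circ f$ has a measure of maximal entropy for every $T$ outside countably many proper algebraic subsets. Outside a single proper algebraic subset, $T\circ f$ preserves no foliation. These results extend the main theorems of Diller, Liu and Roeder to all dimensions and degrees, and strengthen them in the plane.

## 1. Introduction

Let $k\ge2$, and let $f:\mathbb P^k\dashrightarrow\mathbb P^k$ be a dominant complex rational map with indeterminacy set $I$. Let $d_p=d_p(f)$ be the number of points of a general $p$-plane that $f$ maps into a general linear subspace of codimension $p$. Thus $d_0=1$, $d_1$ is the algebraic degree, and $d_k$ is the topological degree. We assume $d:=d_1\ge2$ and put
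$$d_{\max}=\max_p d_p,\qquad m=\#\{p:d_p=d_{\max}\}.$$
For $T\in G:=\mathrm{PGL}_{k+1}(\mathbb C)$ we write $g=T\circ f$.

An *invariant measure* is a Borel probability measure $\mu$ with $\mu(I)=0$ and $g_*\mu=\mu$. The sequence $(d_p)$ is log-concave, and $d_p(g^n)\le d_p^n$ [RS]. The dynamical degrees $\lambda_p(g)=\lim d_p(g^n)^{1/n}$ bound the entropy [DS, G2]:
$$h_\mu(g)\le h_{\rm top}(g)\le\log\max_p\lambda_p(g)\le\log d_{\max}.\tag{1.1}$$

### Previous results

Most of the theory requires one degree to be strictly larger than the others.

- If $\lambda_k$ is strictly dominant, there is a unique measure of maximal entropy (Guedj [G1], Dinh–Nguyen–Truong [DNT]).
- Vigny [V] proved that $\lambda_p(g)=d_p$ for very general $T$. Suppose also that one $d_s$ with $s<k$ is strictly dominant, and that $I$ has dimension $k-s-1$ or lies in a hyperplane. He then constructed a hyperbolic measure of maximal entropy for $T$ outside a pluripolar set.
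- For algebraically stable maps with a strictly dominant intermediate degree, Luo and Zhou [LZ] recently proved uniqueness among adapted measures of entropy $\log\max\lambda_p$.

For tied degrees, the best result I know is that of Diller, Liu and Roeder [DLR], for $k=2$ and $d_1=d_2$. Their Theorem A gives a nonempty open set of $T$ for which $g$ has exactly two ergodic measures of maximal entropy and no invariant foliation. Both measures are uniformly hyperbolic, and neither is supported on a curve. Their Theorem B excludes invariant foliations outside countably many proper algebraic subsets of $G$, but has no ergodic conclusion. Earlier examples with tied degrees and no invariant foliation are in [BCK, KPR].

### New results

Fix a countable algebraically closed field $K\subset\mathbb C$ over which $f$ is defined. Call $T$ **generic** if it lies in no proper algebraic subset of $G$ defined over $K$. There are only countably many such subsets.

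Put $|T|^2=\sum(\log t_i)^2$, where the $t_i$ are the singular values of a representative of $T$ with determinant one. A set has **density one** if its proportion of the Haar measure of $\{|T|\le R\}$ tends to $1$ as $R\to\infty$.

A **distribution** is a singular holomorphic distribution of rank between $1$ and $k-1$, integrable or not. Foliations and rational fibrations define distributions.

**Theorem 1.** *There is an open set $U\subset G$ of density one such that the following hold for every $T\in U$.*

*(a) $d_p(g^n)=d_p^n$ for all $p$ and $n$.*

*(b) There are disjoint compact sets $\Lambda_0,\dots,\Lambda_k$, disjoint from the indeterminacy and critical sets, with $g(\Lambda_p)=\Lambda_p$. On $\Lambda_p$ the map $g$ is uniformly hyperbolic with complex unstable dimension $p$. Its natural extension is topologically conjugate to the full two-sided shift on $d_p$ symbols.*

*(c) Every forward orbit avoiding $I$ converges to one of the $\Lambda_p$.*

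*(d) Let $\mu_p$ be the measure on $\Lambda_p$ corresponding to the uniform Bernoulli measure. Then $h_{\rm top}(g)=\log d_{\max}$, and $g$ has exactly $m$ ergodic measures of maximal entropy, namely the $\mu_p$ with $d_p=d_{\max}$.*

*(e) $g$ preserves no distribution.*

*(f) If $T$ is generic, each $\mu_p$ with $d_p\ge2$ gives zero mass to every proper algebraic subset. If $k=2$ and $d_1=d_2$, this holds for every $T\in U$.*

The case $k=2$, $d_1=d_2$ contains Theorem A of [DLR]. That paper asks, in the plane, whether large families can have more than two measures of maximal entropy. In higher dimension they can: every $m\in\{1,\dots,k\}$ occurs (§7).

The next theorem is not restricted to the hyperbolic region $U$.

**Theorem 2.** *Let $T\in G$ be any generic parameter.*

*(a) The map $g^n$ has exactly $\sum_p d_p^n$ fixed points whose orbits avoid $I$, and all are simple. These periodic points, taken over all $n$, are Zariski dense.*

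*(b) If $d_k=d_{\max}$, then $h_{\rm top}(g)=\log d_{\max}$, and $g$ has an ergodic measure of maximal entropy that gives zero mass to every proper algebraic subset.*

In particular, for every plane map considered in [DLR], the entropy formula and the existence of a measure of maximal entropy hold for very general $T$.

**Theorem 3.** *There is a nonempty Zariski open set $W\subset G$ such that $g$ preserves no distribution when $T\in W$. If $T$ is generic, no iterate of $g$ preserves a distribution.*

Already for $k=2$, this replaces the countable union in the foliation statement of Theorem B by one algebraic subset.

I do not determine the exact number of measures of maximal entropy outside $U$, nor whether the measure in Theorem 2(b) is hyperbolic. A partial upper bound on the number is given in §7.

**Origin of the methods.** Degenerating $T$ to create trapping regions is used in [V, DLR]. Here we degenerate along a complete flag. The coding in §3 is a form of the crossed-mapping method [HO]. Combining monodromy with local linearization is inspired by Fakhruddin's work on generic endomorphisms [F]. Averaging preimages goes back to Brolin and Lyubich, and bounding entropy by the Jacobian goes back to Parry.

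## 2. Preliminaries

Let $\tilde f:\mathbb C^{k+1}\to\mathbb C^{k+1}$ be a homogeneous lift of $f$ of degree $d$. The critical hypersurface $C=\{\det D\tilde f=0\}$ contains $I$, by Euler's identity.

Let $\Gamma\subset\mathbb P^k\times\mathbb P^k$ be the closed graph of $f$, with projections $\pi_1,\pi_2:\Gamma\to\mathbb P^k$. Put
$$\Sigma'=\pi_2(\pi_1^{-1}C),\qquad \Sigma=\pi_1(\pi_2^{-1}\Sigma')\supset C.$$
These are proper algebraic subsets defined over $K$. For $(x,y)\in\Gamma$ we have $x\in\Sigma$ if and only if $y\in\Sigma'$. The map $f:\mathbb P^k\setminus\Sigma\to\mathbb P^k\setminus\Sigma'$ is an unramified covering of degree $d_k$.

Write $x\to\tilde x$ if $(x,T^{-1}\tilde x)\in\Gamma$. For $x\notin I$ this means $\tilde x=g(x)$. A *chain* is a sequence $x_0\to x_1\to\cdots\to x_n$. Every chain can be extended in both directions.

**Transfer principle.** Any two $K$-generic points of an irreducible $K$-variety are conjugate under $\mathrm{Aut}(\mathbb C/K)$. So a property invariant under these field automorphisms holds for all generic $T$ once it holds for one. Every nonempty open subset of $G$ contains generic parameters.

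A *marked fixed point* is a fixed point $x\notin\Sigma$ of $g$ with distinct eigenvalues, together with an ordering of its eigenlines.

**Lemma 2.1.** *If $T$ is generic, the eigenvalues at any fixed point outside $\Sigma$ are algebraically independent over $K$. Any two pairs consisting of a generic parameter and a marked fixed point are conjugate under $\mathrm{Aut}(\mathbb C/K)$.*

*Proof.* The variety $\{(T,x):x\notin\Sigma,\ Tf(x)=x\}$ is a bundle over $\mathbb P^k\setminus\Sigma$ whose fibres are cosets of a point stabilizer. It is irreducible of dimension $\dim G$.

Given $x$, the derivative $Dg(x)$ can be any invertible linear map, and the $T$ realizing it form an affine $k$-space. A parameter with a marked fixed point is therefore specified by $x$, an ordered frame of lines, $k$ distinct nonzero eigenvalues, and a point of this affine space. So the marked variety is also irreducible of dimension $\dim G$, and its eigenvalue map to $\mathbb C^k$ is dominant.

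Both varieties are defined over $K$. A point of either lying over a generic $T$ has transcendence degree $\dim G$, so it is $K$-generic. Both claims follow. ∎

In particular these eigenvalues are multiplicatively independent. Hence $g$ is formally linearizable at $x$. If $x$ is attracting, it is holomorphically linearizable, by Poincaré's theorem.

**Lemma 2.2.** *Let $L=\mathrm{diag}(\kappa_1,\dots,\kappa_k)$ have multiplicatively independent entries.*

*(i) An ideal $\mathfrak a$ of $\mathbb C[[z]]$ or $\mathbb C\{z\}$ with $L^*\mathfrak a\subset\mathfrak a$ is generated by monomials.*

*(ii) Let $\beta\neq0$ be a germ of holomorphic $q$-form with $L^*\beta=u\beta$, where $u$ is a unit. Then $\beta=(\text{unit})\cdot z^\nu\theta$, where $\theta=\sum_{|S|=q}c_S\bigwedge_{i\in S}d\log z_i$ has constant coefficients.*

*Proof.* (i) Let $\mathfrak m$ be the maximal ideal. Modulo $\mathfrak m^N$, the monomials form an eigenbasis of $L^*$ with distinct eigenvalues. So each monomial occurring in an element of $\mathfrak a$ lies in $\bigcap_N(\mathfrak a+\mathfrak m^N)$, which equals $\mathfrak a$ by Krull's intersection theorem. By the same theorem, these monomials generate $\mathfrak a$.

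(ii) Write $\beta=\sum b_S\bigwedge_{i\in S}d\log z_i$. The $b_S$ are holomorphic and satisfy $b_S\circ L=ub_S$. By (i), each nonzero $b_S$ is a unit times a monomial $z^{\nu_S}$. Since $\kappa^{\nu_S}=u(0)$, all the $\nu_S$ coincide. The ratios of the nonzero $b_S$ are then holomorphic and $L$-invariant, hence constant. ∎

## 3. The hyperbolic region

### 3.1 Flags and boxes

Choose homogeneous coordinates $x$ on the source of $f$ and, independently, $y$ on its target. Put
$$E_p=\{x_i=0\text{ for }i>p\},\qquad F_p=\{y_i=0\text{ for }i<p\}.$$
The following hold on a dense Zariski open set of pairs of flags, which we call *admissible*.

- **(G1)** $\Gamma\cap(E_q\times F_p)=\emptyset$ if $q<p$.
- **(G2)** $\Gamma$ meets $E_p\times F_p$ transversally in $d_p$ points $(a,b)$, all with $a\notin\Sigma$.
- **(G3)** If $p<k$, the $d_p$ points $b$ are distinct.

Conditions (G1) and (G2) follow from Kleiman's transversality theorem. For (G3), consider the triples $(a,E_p,F_p)$ with $a\in E_p\setminus\Sigma$ and $f(a)\in F_p$. They form an irreducible variety, generically finite over the pairs $(E_p,F_p)$. A general $p$-plane through $a$ misses the other $d_k-1$ preimages of $f(a)$, which gives (G3).

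Fix admissible coordinates. We study the maps $T$ given in them by
$$x_i=t_iy_i,\qquad t_i>0,\qquad t_{i+1}/t_i\le\varepsilon.$$

Let $\mathcal A_p$ be the set of the $d_p$ points $a$ in (G2), and let $b=f(a)$. By (G1), $x_p(a)\ne0$ and $y_p(b)\ne0$. Use the affine coordinates
$$u=(x_i/x_p)_{i<p},\quad v=(x_i/x_p)_{i>p},\quad u'=(y_i/y_p)_{i<p},\quad v'=(y_i/y_p)_{i>p},$$
with maximum norms. Transversality says that $z=(v,u')$ is a local coordinate system on $\Gamma$ at $(a,b)$, and hence on $\mathbb P^k$ at $a$. On $\Gamma$ we can therefore write $u=\varphi_a(z)$ and $v'=\psi_a(z)$.

Call $R_a=\{\|z\|\le\rho\}\subset\mathbb P^k$ a *$p$-box*. Choose $\rho$ so small that all the boxes are disjoint, miss $\Sigma$, and are mapped injectively by $f$. By (G3), we can also arrange:
$$\text{for }p<k,\ f\text{ is injective on the union of the }p\text{-boxes.}\tag{3.1}$$

In these coordinates $T(u',v')=(M_+u',M_-v')$, where $M_\pm$ are diagonal and $\|M_+^{-1}\|,\|M_-\|\le\varepsilon$. So for $a,\tilde a\in\mathcal A_p$, the map $g$ sends $z=(v,u')\in R_a$ to $\tilde z=(\tilde v,\tilde u')\in R_{\tilde a}$ if and only if
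$$\tilde v=M_-\psi_a(z),\qquad u'=M_+^{-1}\varphi_{\tilde a}(\tilde z).\tag{3.2}$$
Take $\varepsilon$ so small that both right-hand sides are bounded by $\rho/2$ and are $\frac14$-Lipschitz.

### 3.2 A monotone level function

Define the *level* $\ell(x)\in\{0,\dots,k\}$ to be the least index $i$ maximizing $t_i^{-1/2}|x_i|$.

**Lemma 3.1.** *For small $\varepsilon$, if $x\to\tilde x$ then $\ell(\tilde x)\le\ell(x)$. If both levels equal $p$, then $x$ lies in a $p$-box.*

*Proof.* Consider any point $x=Ty$ of level $p$. We have $t_i^{-1/2}|x_i|=t_i^{1/2}|y_i|$. Maximality at $i=p$ gives
$$|x_i|\le\sqrt\varepsilon\,|x_p|\quad(i>p),\qquad |y_i|\le\sqrt\varepsilon\,|y_p|\quad(i<p).$$
So $x$ is $O(\sqrt\varepsilon)$-close to $E_p$, and $T^{-1}x$ is $O(\sqrt\varepsilon)$-close to $F_p$.

If $x\to\tilde x$, the point $(x,T^{-1}\tilde x)\in\Gamma$ is therefore $O(\sqrt\varepsilon)$-close to $E_{\ell(x)}\times F_{\ell(\tilde x)}$. Since $\Gamma$ is compact, (G1) gives the first claim and (G2) gives the second. ∎

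In fixed standard coordinates, the maps considered are $T=A\,\mathrm{diag}(t_i)\,B^{-1}$, where $A,B\in\mathrm{GL}_{k+1}(\mathbb C)$ specify the two coordinate systems. All the choices above can be made uniformly on an open neighbourhood of each admissible pair $(A,B)$. Let $U_0$ be the union of the resulting sets of maps $T$. It is open, because $A$ varies in an open set.

**Lemma 3.2.** *$U_0$ has density one.*

*Proof.* Take $A,B$ unitary and $t_i=e^{\tau_i}$, with $\tau_0\ge\dots\ge\tau_k$ and $\sum\tau_i=0$. By the Cartan integration formula, Haar measure is proportional to
$$\prod_{i<j}\sinh^2(\tau_i-\tau_j)\,d\tau\,dA\,dB.$$
Admissible pairs have full $dA\,dB$-measure, and one $\varepsilon$ works on any compact set of them. So it suffices to show that, for fixed $\varepsilon$, the part of $\{|\tau|\le R\}$ where some $\tau_i-\tau_{i+1}\le\log(1/\varepsilon)$ is asymptotically negligible.

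The linear form $2\sum_{i<j}(\tau_i-\tau_j)$ attains its maximum $c$ on the unit ball at a single point. This point is proportional to $(k-2i)_i$, so it lies on no wall $\tau_i=\tau_{i+1}$. Hence the whole ball has measure $e^{(c+o(1))R}$, while the part in question has measure at most $e^{(c'+o(1))R}$ for some $c'<c$. ∎

### 3.3 Proof of Theorem 1(a)–(d) for $T\in U_0$

**Coding.** Let $(a_n)$ be a sequence in $\mathcal A_p$ indexed by an interval of $\mathbb Z$. By (3.2), the orbits with this itinerary are the solutions of
$$v_n=M_-\psi_{a_{n-1}}(z_{n-1}),\qquad u'_n=M_+^{-1}\varphi_{a_{n+1}}(z_{n+1}).\tag{3.3}$$
If the interval has a left endpoint, prescribe $v$ there. If it has a right endpoint, prescribe $u'$ there. For any such data of norm at most $\rho$, the system is a fixed point equation for a $\frac14$-contraction in the supremum norm. It therefore has a unique solution.

Iterating (3.3) also shows the following.

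$(*)$ *Two orbits with the same itinerary on $[n-N,n+N]$ differ at time $n$ by at most $2\rho\,4^{-N}$. If $p=k$ there is no $v$-coordinate, and agreement on $[n,n+N]$ suffices.*

Let $\Lambda_p$ be the set of time-zero points of the solutions indexed by $\mathbb Z$. The map from $\mathcal A_p^{\mathbb Z}$ to the space of full orbits in $\Lambda_p$ is a bijection, and it is continuous by $(*)$. This gives the compactness, the invariance and the conjugacy in (b).

**Hyperbolicity.** Differentiating (3.2) gives
$$\|\delta\tilde v\|\le\tfrac14\|\delta z\|,\qquad\|\delta u'\|\le\tfrac14\|\delta\tilde z\|.$$
If $\|\delta v\|\le\|\delta u'\|$, it follows that $\|\delta\tilde z\|\ge4\|\delta z\|$ and $\|\delta\tilde v\|\le\|\delta\tilde z\|/16$. So this cone is strictly invariant and expanded by $Dg$. Symmetrically, the cone $\|\delta u'\|\le\|\delta v\|$ is strictly invariant and expanded by $(Dg)^{-1}$. Since $u'\in\mathbb C^p$, the cone criterion completes (b).

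**Orbits and measures.** Along a forward orbit avoiding $I$, the level is eventually a constant $p$. By Lemma 3.1 the orbit eventually stays in the $p$-boxes, and by $(*)$ it converges to $\Lambda_p$. This proves (c).

By Poincaré recurrence, every ergodic measure is carried by some $\Lambda_p$. Passing to the natural extension is an entropy-preserving bijection on invariant measures. The full shift on $d_p$ symbols has a unique measure of maximal entropy $\log d_p$, the uniform Bernoulli measure. With (1.1), this proves (d).

**Degrees.** Solve (3.3) on $[0,n-1]$ with $v_0=0$ and $u'_{n-1}=0$. This gives $d_p^n$ distinct points $x\in E_p$ with $g^n(x)\in T(F_p)$. Their first $n$ positions lie in the interiors of the boxes, so by uniqueness they are isolated solutions. Isolated solutions of $p$ holomorphic equations in $p$ unknowns persist under perturbation. Perturbing the two linear subspaces gives $d_p(g^n)\ge d_p^n$, which proves (a). ∎

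## 4. Invariant subvarieties

**Proposition 4.1.** *Let $T$ be generic. Let $Z$ be an irreducible subvariety with $g(Z\setminus I)\subset Z$ that contains a fixed point $x\notin\Sigma$. Then $Z=\{x\}$ or $Z=\mathbb P^k$.*

*Proof.* Suppose $r=\dim Z$ satisfies $0<r<k$. Log-concavity gives $d_r\ge d_1^{(k-r)/(k-1)}>1$.

In formal linearizing coordinates at $x$, the completed ideal of $Z$ is monomial, by Lemma 2.2(i). So $Z$ formally contains an $r$-dimensional coordinate subspace, tangent to $r$ of the eigenlines.

By Lemma 2.1 we may apply a field automorphism and assume that $T\in U_0$, that $x\in\Lambda_r$ has constant itinerary $a$, and that these eigenlines are the unstable ones. The local unstable manifold of $x$ is smooth and invariant. By Lemma 2.2(i), its formal completion is that same coordinate subspace. Hence $Z$ contains the local unstable manifold.

Consider the infinitely many pasts $(a_n)_{n\le0}$ in $\mathcal A_r$ with $a_0=a$ and $a_n=a$ for all sufficiently negative $n$. Fix $\xi\in\mathbb C^r$ with $\|\xi\|<\rho$. For each such past, solve (3.3) with $u'_0=\xi$.

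By $(*)$, the resulting orbit converges to $x$ in backward time. Its points in the distant past therefore lie on the local unstable manifold, and its time-zero point lies in $Z$. By (3.1), distinct pasts give distinct time-zero points.

Thus the rational map $u':Z\dashrightarrow\mathbb C^r$ has infinite fibres over a nonempty open set. This contradicts $\dim Z=r$. ∎

**Lemma 4.2.** *Suppose an invariant measure $\mu$ charges a proper algebraic subset. Then it charges a proper algebraic subset $Z$ with $g(Z\setminus I)\subset Z$. If $\mu$ is mixing, $Z$ can be taken irreducible and of full measure.*

*Proof.* Let $r$ be the least dimension of an irreducible subvariety of positive measure. Distinct irreducible subvarieties of dimension $r$ have null intersection. So their measures have a maximum, attained by finitely many of them.

If $Z_1$ attains the maximum, the Zariski closure of $g(Z_1\setminus I)$ is irreducible, has dimension at most $r$, and has measure at least $\mu(Z_1)$. So it also attains the maximum. We obtain a cycle $Z_1,\dots,Z_N$ of distinct varieties and let $Z$ be their union.

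If $\mu$ is mixing, then $g^N$ is ergodic. Hence $\mu(Z_1)=1$ and $N=1$. ∎

**Corollary 4.3.** *If $T\in U_0$ is generic and $d_p\ge2$, then $\mu_p$ charges no proper algebraic subset. In particular, $\Lambda_p$ is Zariski dense.*

*Proof.* The measure $\mu_p$ is mixing. Its support $\Lambda_p$ is infinite and contains a fixed point outside $\Sigma$. Apply Lemma 4.2 and Proposition 4.1. ∎

## 5. Proof of Theorem 2

Field automorphisms do not preserve hyperbolicity. We transfer three of its algebraic consequences instead.

**Lemma 5.1.** *Let $T$ be generic, and put $X=\Sigma\cup T(\Sigma')$.*

*(i) Every chain has at most $2k$ indices $n$ with $x_n\in X$.*

*(ii) Suppose $d_k\ge2$. If a point and all its iterated preimages avoid $X$, then those preimages are Zariski dense.*

*(iii) Theorem 2(a) holds.*

*Proof.* All three statements are invariant under $\mathrm{Aut}(\mathbb C/K)$. So we may assume that $T$ is generic and lies in $U_0$.

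(i) Extend the chain by one step to the right. The boxes miss $\Sigma$, so by Lemma 3.1 each visit to $\Sigma$ is followed by a strict drop in level. Hence any chain has at most $k$ visits to $\Sigma$. After extending to the left, each visit to $T(\Sigma')$ is immediately preceded by a visit to $\Sigma$. This gives (i).

(ii) Consider an iterated preimage of level $p<k$. Its $d_k\ge2$ preimages have level at least $p$. By Lemma 3.1 and (3.1), at most one of them has level $p$. So some iterated preimage has level $k$.

The $d_k$ preimages of a point of level $k$ have level $k$ and lie in $k$-boxes. Since $g$ is injective on each box, there is exactly one in each. Therefore every finite itinerary in $\mathcal A_k$ is realized by an iterated preimage. By $(*)$, these preimages accumulate at every point of $\Lambda_k$, which is Zariski dense by Corollary 4.3.

(iii) The level is constant along a periodic orbit. So the fixed points of $g^n$ correspond bijectively to the $n$-periodic sequences in the $k+1$ shifts. They are hyperbolic, hence simple. Periodic points are dense in $\Lambda_1$, which is Zariski dense. ∎

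We now prove Theorem 2(b). Let $T$ be generic and suppose $d_k=d_{\max}$. For $x\notin X$ put
$$P\phi(x)=\frac1{d_k}\sum_{g(x')=x}\phi(x').$$

**Construction of the measure.** Choose $x$ outside countably many proper algebraic subsets, so that $x$ and all its iterated preimages avoid $X$. Let $\nu_j$ be the uniform probability measure on $g^{-j}(x)$. Let $\mu$ be a weak limit point of
$$\bar\nu_n=\frac1n\sum_{j<n}\nu_j.$$
Each $\bar\nu_n$ is an average of empirical measures of chains with $n$ points.

Fix $N$. The space of chains with $N$ points is compact. By Lemma 5.1(i), $X$ therefore has an open neighbourhood $O$ that each such chain visits at most $2k$ times. Cutting long chains into blocks of $N$ points gives
$$\mu(X)\le\mu(O)\le\limsup_n\bar\nu_n(O)\le 2k/N.$$
Since $N$ is arbitrary, $\mu(X)=0$.

If $\phi$ is continuous, then $P\phi$ is bounded and continuous off $X$. Also $\int P\phi\,d\nu_j=\int\phi\,d\nu_{j+1}$. Since $\mu(X)=0$, we can pass to the limit:
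$$\int P\phi\,d\mu=\int\phi\,d\mu.\tag{5.1}$$
This is an equality of measures, so it holds for all bounded Borel $\phi$. In particular, $P$ respects equality almost everywhere. As $P(\phi\circ g)=\phi$, the measure $\mu$ is invariant.

**Ergodicity.** If $A$ is invariant modulo $\mu$, then $P(\mathbf 1_A\phi)=\mathbf 1_AP\phi$ almost everywhere. Hence $\int_A(P\phi-\phi)\,d\mu=0$. Applying this to a countable dense set of continuous $\phi$ shows that almost every ergodic component of $\mu$ satisfies (5.1). Almost every component also gives zero mass to $X$. Replace $\mu$ by such a component.

**Entropy.** Partition $\mathbb P^k\setminus\Sigma$ into Borel sets $B_1,\dots,B_{d_k}$, each mapped bijectively by $g$ onto $\mathbb P^k\setminus T(\Sigma')$. By (5.1),
$$\mu(B_i\cap g^{-1}A)=\mu(A)/d_k$$
for every Borel set $A$. So the itineraries for this partition form a uniform Bernoulli process, and $h_\mu(g)\ge\log d_k$. By (1.1), $h_\mu(g)=h_{\rm top}(g)=\log d_{\max}$.

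**Algebraic subsets.** Suppose $\mu$ charges a proper algebraic subset, and take $Z$ as in Lemma 4.2. By invariance, $\mathbf 1_Z=\mathbf 1_Z\circ g$ almost everywhere. Therefore $P^n\mathbf 1_Z=\mathbf 1_Z$ almost everywhere for all $n$. Also $P^n\mathbf 1_X=0$ almost everywhere, by (5.1).

So almost every point of $Z$ lies, with all its iterated preimages, in $Z\setminus X$. This contradicts Lemma 5.1(ii). ∎

## 6. Proof of Theorem 3

We work with the conjugate map $h=f\circ T=T^{-1}gT$. A section of $\Omega^q_{\mathbb P^k}(e)$ is the same as a polynomial $q$-form on $\mathbb C^{k+1}$ that has homogeneous coefficients of degree $e-q$ and is annihilated by contraction with the Euler field.

Let $0\le q<k$ and $e\ge1$. An **invariant form of type $(q,e)$** is a nonzero section $\beta$ of $\Omega^q(e)$ such that
$$\tilde f^*\beta=J\cdot(T^{-1})^*\beta,\tag{6.1}$$
where $J$ is a homogeneous polynomial whose zeros lie in $C$. For $q\ge1$ we also require that $\beta$ be pointwise decomposable and vanish on no hypersurface. Comparing degrees gives
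$$\deg J=e(d-1).$$

An $h$-invariant distribution of codimension $q$ gives an invariant form. Indeed, it is the kernel of a decomposable $\beta$ vanishing on no hypersurface. The two forms in (6.1) are then proportional, with a polynomial factor. This factor has no zeros off $C$, because $f$ is locally biholomorphic there.

**Reduction for iterates.** Suppose $T$ is generic and $h^n$ preserves a distribution. By transfer, assume $T\in U_0$. Linearize $h$ at its attracting fixed point and apply Lemma 2.2(ii) to $h^n$. Near that point the distribution is the kernel of a constant logarithmic form, so it is $h$-invariant there, and hence everywhere.

It therefore suffices to exclude invariant forms, first for generic $T$ and then on a Zariski open set.

### 6.1 General coordinates on the target

In this section $Z$ ranges over the irreducible components of $C$. Let $a_Z$ be the order of the Jacobian of $f$ along $Z$, and let $Y_Z$ be the closure of $f(Z\setminus I)$. Then
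$$\sum_Z a_Z\deg Z=(k+1)(d-1)>0.\tag{6.2}$$

Given target coordinates $y$, let $\mathbb T=\{y_0\cdots y_k\ne0\}$. For $S\subset\{0,\dots,k\}$ with $|S|\ge2$, put
$$\Theta_S=\bigwedge_{i\in S\setminus\{i_0\}}d\log(y_i/y_{i_0}),\qquad i_0=\min S.$$
The following hold on a nonempty Zariski open set of coordinate systems.

- **(P1)** $Y_Z$ misses every coordinate subspace of codimension $\dim Y_Z+1$. Consequently it lies in no coordinate hyperplane, and so meets $\mathbb T$.
- **(P2)** $\operatorname{ord}_Zf^*\Theta_S\le\frac{|S|-1}{k}\,a_Z$ for all $S$ and $Z$.
- **(P3)** $o=[1:0:\dots:0]\notin\Sigma'$.

Only (P2) needs comment. Let $t$ be a local equation of $Z$ at a general point $x$. The Smith normal form of $Df$ over the local ring of $Z$ gives local frames $\eta_i$ of $f^*\Omega^1$ and $\zeta_i$ of $\Omega^1$ with
$$(Df)^*\eta_i=t^{n_i}\zeta_i,\qquad 0\le n_1\le\dots\le n_k,\qquad\sum n_i=a_Z.\tag{6.3}$$
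Put $r=|S|-1$. For general coordinates, $\Theta_S(f(x))$ is, up to a scalar, a general decomposable $r$-covector. So its coefficient on $\eta_1\wedge\dots\wedge\eta_r$ is nonzero. Its pullback then has order $n_1+\dots+n_r\le ra_Z/k$.

### 6.2 Generic parameters have no invariant form

Suppose that one generic parameter has an invariant form of type $(q,e)$. By transfer, all do.

**Step 1: a degenerating family.** Choose coordinates as in §6.1 and put $w_i=y_i/y_0$. Choose $T$ with $T(o)\in f^{-1}(o)$ such that $L=Dh(o)$ is diagonal, with distinct eigenvalues different from $1$. Perturb $T$ to be generic, moving the coordinates slightly with the fixed point and its eigenlines. Conditions (P1)–(P3) persist.

Put $T_s=T\circ(w\mapsto sw)$ and $h_s=f\circ T_s$. The curve $s\mapsto T_s$ contains a generic point, so $T_s$ is generic for all but countably many $s$. Let $s\to0$ through generic values, and choose invariant forms $\beta_s$ of type $(q,e)$ and norm one.

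There are only finitely many possible divisors for $J$. After passing to a subsequence, we may assume that $\beta_s\to\beta_0\ne0$ and that $J$ is fixed up to scalars. Divisibility by $J$ is a closed condition, so
$$J\ \text{ divides }\ \tilde f^*\beta_0.\tag{6.4}$$

**Step 2: the limit is a monomial times a logarithmic form.** Fix a ball $\{|w|<R\}$. On it,
$$h_s(w)=h(sw)=sLw+O(|s|^2|w|^2).$$
For small $s$, the map $h_s$ contracts the ball injectively into itself, and $T_s$ maps the ball off $C$. By (6.1), $h_s^*\beta_s$ is then a zero-free holomorphic multiple of $\beta_s$ on the ball.

The linearizing map $\Phi_s=\lim_n(sL)^{-n}h_s^n$ exists on the ball and tends uniformly to the identity as $s\to0$. Indeed, $|h_s^n(w)|\le(c|s|)^nR$ for a constant $c$. So consecutive terms in the limit differ by at most
$$(c/|s|)^{n+1}\cdot c|s|^2\cdot(c|s|)^{2n}R^2=O\big(|s|\,(c^3|s|)^n\big).$$

By Lemmas 2.1 and 2.2(ii), near $o$ the form $\beta_s$ is a unit times $\Phi_s^*(z^{\nu_s}\theta_s)$, where $\theta_s$ is a constant logarithmic form of norm one. Pulling back by a high iterate of $h_s$ extends this statement to the whole ball.

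Since $R$ is arbitrary, on each relatively compact open subset of $\mathbb T$ we have, for small $s$,
$$\beta_s=V_s\,\Phi_s^*\theta_s,$$
with $V_s$ holomorphic and zero-free.

Pass to a subsequence with $\theta_s\to\theta\ne0$. The form $\theta$ vanishes nowhere on $\mathbb T$. So $V_s$ converges locally uniformly to a function $V$ with $\beta_0=V\theta$. This $V$ is a nonzero Laurent polynomial. By Hurwitz's theorem it has no zero on $\mathbb T$, so it is a monomial. In homogeneous coordinates, up to a scalar,
$$\beta_0=y^\nu\theta,\qquad\sum_i\nu_i=e.$$

Each $Y_Z$ meets $\mathbb T$, so (6.4) gives
$$e(d-1)\le\sum_Z\deg Z\cdot\operatorname{ord}_Zf^*\theta.\tag{6.5}$$
If $q=0$, then $\theta$ is a constant and this is a contradiction. Assume from now on that $q\ge1$.

**Step 3: counting zeros.** The form $\theta$ is decomposable, being a limit of decomposable forms. Write
$$\theta=\theta_1\wedge\dots\wedge\theta_q,\qquad\theta_j=\sum_ic_{ji}\,d\log y_i,\qquad\sum_ic_{ji}=0.$$
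Let $S$ be the set of indices of the nonzero columns of $(c_{ji})$. Each such column occurs in a nonzero maximal minor. Since $y^\nu\theta$ is polynomial, we have $\nu_i\ge0$ for all $i$ and $\nu_i\ge1$ for $i\in S$. Thus $e\ge|S|$.

Also $\Theta_S=\theta\wedge\theta'$ for a constant logarithmic form $\theta'$, which is holomorphic on $\mathbb T$. Hence $\operatorname{ord}_Zf^*\theta\le\operatorname{ord}_Zf^*\Theta_S$. Combining (6.5), (P2) and (6.2) gives
$$|S|(d-1)\le\sum_Z\deg Z\cdot\operatorname{ord}_Zf^*\theta\le\frac{|S|-1}{k}(k+1)(d-1).$$
This forces $|S|=k+1$, with equality throughout. Therefore
$$\operatorname{ord}_Zf^*\theta=a_Z\quad\text{for every }Z.\tag{6.6}$$

**Step 4: a vector field lifts.** Since $q<k$, there is a vector field $\xi=\sum b_iy_i\,\partial/\partial y_i$, with the $b_i$ not all equal, that is annihilated by every $\theta_j$. Put $\Theta=\Theta_{\{0,\dots,k\}}$. Then $\iota_\xi\Theta=\theta\wedge\theta''$ for a constant logarithmic form $\theta''$.

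The rational vector field $\hat\xi=(Df)^{-1}(\xi\circ f)$ is holomorphic off $C$ and satisfies
$$\iota_{\hat\xi}f^*\Theta=f^*\theta\wedge f^*\theta''.$$
Along $Z$, the top-degree form $f^*\Theta$ has order exactly $a_Z$. By (6.6), the right side has order at least $a_Z$. So $\hat\xi$ has no poles and is a holomorphic vector field on $\mathbb P^k$.

The flows satisfy $f\circ\exp(t\hat\xi)=\exp(t\xi)\circ f$. Therefore $\exp(t\hat\xi)$ preserves each component $Z$ of $C$, and $\exp(t\xi)$ preserves $Y_Z$.

Fix one $Z$ and let $r=\dim Y_Z\le k-1$. Choose $r+2$ coordinates whose weights $b_i$ are not all equal, and project onto the corresponding $\mathbb P^{r+1}$. By (P1), the image of $Y_Z$ is a hypersurface that misses every coordinate vertex. Its equation, of degree $N$ say, therefore contains each monomial $y_i^N$.

The hypersurface is invariant under the flow, so its equation is an eigenvector of $\xi$. This forces the chosen $b_i$ to be equal, a contradiction. Hence generic parameters have no invariant form.

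### 6.3 A uniform degree bound

We use two classical theorems.

- **Skoda [S1].** If a holomorphic germ $b$ has multiplicity $\tau$ at a point, then $|b|^{-2c}$ is locally integrable whenever $c>0$ and $c\tau<1$.
- **Waldschmidt–Skoda [W, S2].** Suppose a finite subset of $\mathbb P^k$ lies on no hypersurface of degree less than $N_0$. Then a nonzero homogeneous polynomial vanishing to order at least $\tau$ at each of its points has degree at least $\tau N_0/k$.

For each $Z$, fix $x_Z\in Z\setminus I$ with $f(x_Z)\in\mathbb T$. Consider the orbit $y_{Z,j}=h^j(f(x_Z))$.

First take the parameter $T_s$ of §6.2, with $s$ small and generic. Then the orbit converges to $o$, and $T_s(y_{Z,j})\notin C$ for all $j$. Moreover $\Phi_s(y_{Z,j})\in\mathbb T$ for all $j$. The ideal of germs at $o$ that vanish on a tail of the orbit is invariant. In the linearizing coordinates it contains no monomial, so it is zero by Lemma 2.2(i). Hence the orbit is Zariski dense.

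Put $N_0=4k(k+1)$. For a sufficiently large fixed $N$, the following conditions, imposed for every $Z$, therefore define a nonempty Zariski open set $W_0\subset G$:

- the points $y_{Z,0},\dots,y_{Z,N}$ are defined and lie outside $T^{-1}(C)$;
- they lie on no hypersurface of degree at most $N_0$.

Let $T\in W_0$ have an invariant form $\beta$ of type $(q,e)$. The map $h$ is locally biholomorphic at these points. By (6.1), $\beta$ has the same vanishing order $\tau_Z$ at all of them. The Waldschmidt–Skoda theorem, applied to a nonzero coefficient of $\beta$, gives
$$\tau_Z\le\frac{e}{4(k+1)}.$$

Choose a local coefficient $b$ of $\beta$ with multiplicity $\tau_Z$ at $f(x_Z)$. By Skoda's theorem and change of variables, $|b\circ f|^{-2c}|\mathrm{Jac}f|^2$ is integrable near $x_Z$ whenever $c\tau_Z<1$. Hence
$$\operatorname{ord}_Z(b\circ f)\le(a_Z+1)\tau_Z.$$
By (6.3), the inverse of $\bigwedge^qDf$ has a pole of order at most $a_Z$ along $Z$. It follows that
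$$\operatorname{ord}_ZJ\le\operatorname{ord}_Z\tilde f^*\beta\le a_Z+(a_Z+1)\tau_Z\le a_Z\Big(1+\frac e{2(k+1)}\Big).$$
Multiply by $\deg Z$ and sum, using (6.2) and $\deg J=e(d-1)$. We get $e\le k+1+e/2$, that is, $e\le2k+2$.

By Chevalley's theorem, the parameters having an invariant form with $e\le2k+2$ form a constructible set. By §6.2 this set contains no generic parameter, so it is not Zariski dense. Remove its Zariski closure from $W_0$ to obtain $W$. No $T\in W$ has an invariant form of any type. This proves Theorem 3. ∎

## 7. End of the proof of Theorem 1, and complements

Put $U=U_0\cap W$. This set is open and has density one. Parts (a)–(d) were proved in §3, and (e) follows from Theorem 3. The generic case of (f) is Corollary 4.3.

Finally, let $k=2$, $d_1=d_2=d$ and $T\in U$. Suppose that $\mu_p$ charges a curve, where $p\in\{1,2\}$. By Lemma 4.2, $\Lambda_p$ lies in an irreducible invariant curve $Z=\{Q=0\}$.

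The measure $\mu_p$ has no atoms, so it lifts to the normalization of $Z$. The self-map induced there has entropy at least $\log d$, and hence degree at least $d$. Since $\Lambda_p$ misses $T(\Sigma')$, a general point of $Z$ has exactly $d$ preimages under $g$, all noncritical. They must all lie in $Z$.

Consequently $Q\circ T\circ\tilde f=JQ$, where every component of $\{J=0\}$ is contracted by $g$ and so lies in $C$. Thus $Q\circ T$ is an invariant $0$-form, contradicting $T\in W$. This completes the proof of Theorem 1. ∎

**Every count occurs.** For $1\le r\le k$, take
$$f(z_1,\dots,z_k)=(z_1^2,\dots,z_r^2,z_{r+1},\dots,z_k).$$
Then $d_p=2^{\min(p,r)}$. For the upper bound, linear elimination leaves at most $\min(p,r)$ quadratic equations, and Bézout's theorem applies. For the lower bound, count the isolated solutions of $f_1=\dots=f_p=1$ on the plane $z_{p+1}=\dots=z_k=1$.

So for $T$ in an open set of density one, $T\circ f$ has exactly $k-r+1$ ergodic measures of maximal entropy and preserves no foliation or fibration.

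**An upper bound for every parameter.** The following complement is the argument of Luo and Zhou [LZ] with a different count of periodic points. It relies on their preprint, and nothing above depends on it. A measure is *adapted* if it integrates $\log\operatorname{dist}(\cdot,C)$, and *hyperbolic* if it has no zero Lyapunov exponent.

**Proposition 7.1.** *For every $T\in G$, the map $g$ has at most $m$ adapted hyperbolic ergodic measures of entropy $\log d_{\max}$.*

*Proof.* Take any $M$ such measures. Choose $\chi>0$ smaller than the absolute values of all their exponents.

We use the coding theorem of Lima, Obata and Poletti, in the form given for meromorphic maps in [LZ, §3], followed by Buzzi's injective recoding [B]. These give a countable Markov shift and an injective equivariant Borel map from its regular part to the full orbits of $g$ avoiding $C$. The regular part contains all periodic points. The image carries every adapted measure with exponents outside $[-\chi,\chi]$, and periodic points map to hyperbolic periodic orbits.

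The number of simple fixed points of $g^n$ is at most the intersection number of its graph with the diagonal. This number is
$$\sum_pd_p(g^n)\le(m+o(1))\,d_{\max}^n.$$
So every irreducible component of the shift has entropy at most $\log d_{\max}$.

By Gurevich's theorem, an irreducible component has at most one measure of maximal entropy, and is positive recurrent if it has one. Our measures therefore lift to $M$ distinct positive recurrent components of entropy $\log d_{\max}$. Each has at least $(1-o(1))d_{\max}^n$ points of period $n$ as $n\to\infty$ through multiples of its period [B, Lemma 6.2]. Taking common multiples gives $M\le m$. ∎

Theorem 1 shows that this bound is attained for every $f$. For the plane maps of [DLR], any three distinct ergodic measures of entropy $\log d$ would have to include one that is nonhyperbolic or not adapted.
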